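\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the large deviation principles for Independent
Metropolis-Hastings and the Metropolis-adjusted Langevin algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principles of Milinanni and Nyquist for the empirical measures of the Independent Metropolis-Hastings (IMH) sampler and the Metropolis-adjusted Langevin algorithm (MALA), in every dimension and for their full range of parameters. The main step is an exact inequality: for the target $e^{-\gamma|x|^\beta}$ with $1<\beta\le2$, MALA never rejects a move towards the origin. The chain therefore inherits a Lyapunov function from its Gaussian proposal, and no asymptotic analysis of the acceptance probability is needed. We also recover their results on when no such Lyapunov function exists, and extend the MALA theorem to targets for which only the tails are prescribed.
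\end{abstract}

\section{Introduction}
\label{sec:intro}

Markov chain Monte Carlo (MCMC) methods approximate a target distribution $\pi$ by the empirical measure of a Markov chain. Many of them are instances of the Metropolis-Hastings (MH) algorithm \cite{Met53,Has70}, among them the Independent Metropolis-Hastings (IMH) sampler \cite{Tie94}, the Random Walk Metropolis (RWM) algorithm and the Metropolis-adjusted Langevin algorithm (MALA) \cite{RT96}. Their performance is often studied through geometric ergodicity \cite{MT96,RT96,RZ23}, which concerns the law of the chain at a single time.

The large deviation theory of Donsker and Varadhan \cite{DV76} deals with the empirical measure itself. It has been applied to parallel tempering \cite{DLPD12}, to irreversible Langevin samplers \cite{RBS15} and to the zig-zag process \cite{BNS21}. For MH chains, rejections put an atom in the transition kernel, so results that assume a transition density, including the recent one of Daures \cite{Dau26}, do not apply.

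Milinanni and Nyquist \cite{MN24} proved a large deviation principle (LDP) for MH chains that admit a suitable Lyapunov function. In \cite{MN26} they determined when such a function exists for IMH and MALA with targets of exponential-power form, and so obtained LDPs for both samplers. Their argument splits the Lyapunov condition into two limits, one of which says that the acceptance probability tends to one at infinity. For MALA this limit is the main difficulty. It is obtained by expanding the logarithm of the Hastings ratio, cancelling the leading terms and finding the sign of what remains, separately for different ranges of the tail exponent.

In this paper we prove the same two LDPs, stated as Theorems \ref{thm:IMH} and \ref{thm:MALA}, without computing any acceptance probability. If a sampler accepts every proposal that lowers a function $V$, then the accept/reject step can only decrease the expectation of $V$, and it is enough to study the proposal. For IMH, such a $V$ can be read off from the Hastings ratio. For MALA, every increasing function of $|x|$ has this property, because the trapezoidal rule underestimates the integral of a concave function (Lemma \ref{lem:inward}). As in \cite{MN26}, the LDPs then follow from the general theorem of \cite{MN24}. We include a short proof of the case of that theorem which we use, so the argument depends on no result from either paper.

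The approach has clear precedents. Roberts and Tweedie \cite[Theorem 4.1]{RT96} proved geometric ergodicity of MALA, with $V(x)=e^{s|x|}$, under the hypothesis that the region of sure acceptance agrees asymptotically with $\{y:|y|\le|x|\}$. They verified this \emph{inward convergence} in one-dimensional examples; see \cite[Section 2.1]{DM22} on the difficulty of checking it in general. Livingstone, Betancourt, Byrne and Girolami \cite{LBBG19} use a one-sided version for Hamiltonian Monte Carlo, which contains MALA as a special case. Our Lemma \ref{lem:compare} is the comparison used in \cite{RT96,LBBG19}, in the case where its error term vanishes. The combination of the trapezoidal rule with concavity is an idea that we recall from the one-dimensional examples of \cite{LBBG19}. Durmus, Moulines and Saksman \cite{DMS20} establish asymptotic inward acceptance in any dimension, using estimates on higher derivatives of the potential. What we add is that for the present targets inward acceptance is exact, in every dimension and for every step size, and that this yields the Lyapunov condition for the LDP.

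Section \ref{sec:prelim} fixes notation and states the general LDP, and Section \ref{sec:A3} gives two elementary tests for its Lyapunov condition. The results are stated in Section \ref{sec:main}, discussed in Section \ref{sec:discussion} and proved in Section \ref{sec:proofs}. The Appendix contains the proof of the general LDP.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and definitions}

The state space is $S=\RR^d$, $d\ge1$, with Euclidean norm $|\cdot|$, scalar product $\langle\cdot,\cdot\rangle$ and Lebesgue measure $\lambda$. The spaces $\cP(S)$ and $\cP(S^2)$ of probability measures carry the weak topology. We write $\mu(g)=\int g\,d\mu$, and $[\theta]_1,[\theta]_2$ for the marginals of $\theta\in\cP(S^2)$. For a transition kernel $q$, we set $qg(x)=\int g(y)q(x,dy)$ and $(\mu\otimes q)(dx,dy)=\mu(dx)q(x,dy)$. The relative entropy $R(\theta\,\|\,\rho)$ equals $\int\log(d\theta/d\rho)\,d\theta$ if $\theta\ll\rho$, and $+\infty$ otherwise.

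\subsection{The Metropolis-Hastings algorithm}

Let $\pi(x)$ be a target density and $J(y|x)$ a proposal density. From $X_i=x$, the algorithm draws $Y_{i+1}$ from $J(\cdot|x)$. It sets $X_{i+1}=Y_{i+1}$ with probability $\varpi(x,Y_{i+1})$, where
\[
  \varpi(x,y)=\min\left\{1,\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)}\right\},
\]
and sets $X_{i+1}=x$ otherwise. The resulting kernel leaves $\pi$ invariant and is given by
\[
  K(x,dy)=a(x,y)\,dy+r(x)\delta_x(dy),
\]
where $a(x,y)=\varpi(x,y)J(y|x)$ and $r(x)=1-\int a(x,y)\,dy$. We write $\PP_x$ and $\EE_x$ when $X_0=x$, and put $JV(x)=\EE_x[V(Y_1)]$.

\subsection{Large deviation principle for the empirical measures of MH chains}

Throughout, the chain starts from an arbitrary fixed point $x_0\in S$. The empirical measures $L^n=\frac1n\sum_{i=0}^{n-1}\delta_{X_i}$ satisfy an LDP with speed $n$ and rate function $I:\cP(S)\to[0,\infty]$ if $I$ has compact sub-level sets and
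\[
  \liminf_{n\to\infty}\frac1n\log\PP_{x_0}(L^n\in G)\ge-\inf_GI,
  \qquad
  \limsup_{n\to\infty}\frac1n\log\PP_{x_0}(L^n\in C)\le-\inf_CI
\]
for all open $G$ and closed $C$. The rate function in this paper is
\begin{equation}
\label{eq:rate}
  I(\mu)=\inf\bigl\{R(\theta\,\|\,\mu\otimes K):\ \theta\in\cP(S^2),\ [\theta]_1=[\theta]_2=\mu\bigr\}.
\end{equation}
We use three assumptions.
\begin{enumerate}
\item[(A.1)] The density $\pi$ is continuous and positive on $S$.
\item[(A.2)] The density $J(y|x)$ is continuous, positive and bounded on $S^2$.
\item[(A.3)] There is a measurable $V:S\to[1,\infty)$, bounded on compact sets, such that $KV/V$ is bounded and $KV(x)/V(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
In \cite{MN24,MN26}, (A.3) is written in terms of $U=\log V$: the function $U-\log Ke^U=-\log(KV/V)$ must be bounded below and have relatively compact sub-level sets. This is the same condition, since a function on $\RR^d$ has bounded sub-level sets exactly when it tends to $+\infty$ at infinity.

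\begin{theorem}[{\cite[Theorem 4.1]{MN24}}]
\label{thm:general}
If \textup{(A.1)--(A.3)} hold, then $\{L^n\}$ satisfies an LDP with speed $n$ and rate function \eqref{eq:rate}.
\end{theorem}

A proof is given in the Appendix. A reader who takes this theorem as known, as \cite{MN26} does, can skip it.

\section{Checking (A.3) through the proposal}
\label{sec:A3}

The first lemma removes the accept/reject step from the verification of (A.3).

\begin{lemma}
\label{lem:compare}
Let $V\ge0$ be measurable and let $x\in S$. If $\varpi(x,y)=1$ for every $y$ with $V(y)<V(x)$, then $KV(x)\le JV(x)$.
\end{lemma}

\begin{proof}
If the proposal is accepted, then $V(X_1)=V(Y_1)$. If it is rejected, the hypothesis gives $V(X_1)=V(x)\le V(Y_1)$. Take expectations.
\end{proof}

The second lemma is not needed for the LDPs. We use it only to show that (A.3) fails in the remaining cases.

\begin{lemma}
\label{lem:obstruction}
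Suppose that $r(x)$ or $\PP_x(|Y_1|\ge|x|)$ is at least $p>0$ for all large $|x|$. Then \textup{(A.3)} fails.
\end{lemma}

\begin{proof}
In either case $\PP_x(|X_1|\ge|x|)\ge p$ for large $|x|$. Given $V:S\to[1,\infty)$, choose $x_n$ with $|x_n|\ge n$ and $V(x_n)\le2\inf_{|y|\ge n}V(y)$. Then $KV(x_n)\ge pV(x_n)/2$ for large $n$, so $KV/V$ does not tend to zero.
\end{proof}

\section{Main results}
\label{sec:main}

All statements in this section are due to Milinanni and Nyquist \cite{MN26}. Our proofs are in Section \ref{sec:proofs}.

\subsection{Independent Metropolis-Hastings algorithm}

Let $\alpha,\beta,\gamma,\eta>0$, and take
\begin{equation}
\label{eq:IMH}
  \pi(x)\propto e^{-\eta|x|^\alpha},\qquad J(y|x)=\hat J(y)\propto e^{-\gamma|y|^\beta}.
\end{equation}

\begin{theorem}
\label{thm:IMH}
Suppose that
\begin{equation}
\label{eq:IMHrange}
  \alpha>\beta,\qquad\text{or}\qquad\alpha=\beta\ \text{ and }\ \eta\ge\gamma.
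\end{equation}
Then, for the IMH chain \eqref{eq:IMH}, $\{L^n\}$ satisfies an LDP with speed $n$ and rate function \eqref{eq:rate}.
\end{theorem}

Since (A.1) and (A.2) clearly hold, Theorem \ref{thm:general} reduces this to the ``if'' part of the next result.

\begin{proposition}
\label{prop:IMH}
The IMH chain \eqref{eq:IMH} satisfies \textup{(A.3)} if and only if \eqref{eq:IMHrange} holds.
\end{proposition}

\subsection{Metropolis-adjusted Langevin algorithm}

For a target $\pi\propto e^{-\phi}$ and a step size $\eps>0$, the MALA proposal from $x$ is
\begin{equation}
\label{eq:MALA}
  Y_1=m(x)+\sqrt\eps\,Z,\qquad m(x)=x-\frac\eps2\nabla\phi(x),
\end{equation}
where $Z$ is a standard Gaussian vector. Thus $J(y|x)\propto e^{-|y-m(x)|^2/(2\eps)}$. We take $\phi(x)=\gamma|x|^\beta$ with $\beta,\gamma>0$. When $\beta\le1$, the value assigned to $\nabla\phi(0)$ plays no role.

\begin{theorem}
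\label{thm:MALA}
Suppose that
\begin{equation}
\label{eq:MALArange}
  1<\beta<2,\qquad\text{or}\qquad\beta=2\ \text{ and }\ \eps\gamma<2.
\end{equation}
Then, for MALA with target $\pi(x)\propto e^{-\gamma|x|^\beta}$ and step size $\eps$, $\{L^n\}$ satisfies an LDP with speed $n$ and rate function \eqref{eq:rate}.
\end{theorem}

For $\beta>1$ the gradient $\nabla\phi$ is continuous, so (A.1) and (A.2) hold. Again only (A.3) remains.

\begin{proposition}
\label{prop:MALA}
MALA with target $\pi(x)\propto e^{-\gamma|x|^\beta}$ and step size $\eps$ satisfies \textup{(A.3)} if and only if \eqref{eq:MALArange} holds.
\end{proposition}

\subsection{Random Walk Metropolis algorithm}

Theorem \ref{thm:general} never applies to a symmetric random walk proposal.

\begin{proposition}
\label{prop:RWM}
If $J(y|x)=\hat J(y-x)$ for an even density $\hat J$, then \textup{(A.3)} fails for every target.
\end{proposition}

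\section{Inward acceptance and the Lyapunov condition: Summary and discussion}
\label{sec:discussion}

The drift condition for geometric ergodicity asks that $\limsup_{|x|\to\infty}KV(x)/V(x)<1$, whereas (A.3) asks that this limit be zero. Because $KV/V\ge r$, (A.3) forces the rejection probability to vanish at infinity. In \cite{MN26} this is proved first, and the Lyapunov function is treated afterwards. For MALA we use the same function, $V(x)=e^{|x|}$, but bound $KV/V$ in one step by a constant times $e^{|m(x)|-|x|}$; see \eqref{eq:MALAbound}. The decay of $r$ is then a consequence, and it comes with an explicit rate.

This also explains the range \eqref{eq:MALArange}. It is exactly the range in which $|x|-|m(x)|\to\infty$, so that the inward drift of the proposal dominates its noise. Outside this range, and for RWM, outward proposals keep a probability bounded away from zero, and Lemma \ref{lem:obstruction} applies. The failure of (A.3) does not by itself exclude an LDP, and we make no claim about the LDP in those cases.

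It is conjectured in \cite[Section 5]{MN26} that the MALA theorem remains true when only the tails of the target are prescribed. Our proof gives this with little extra work.

\begin{corollary}
\label{cor:tails}
Theorem \ref{thm:MALA} holds for every positive $C^1$ density $\pi$ that is proportional to $e^{-\gamma|x|^\beta}$ outside some ball.
\end{corollary}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Proof for the Independent Metropolis-Hastings algorithm}

\begin{proof}[Proof of Proposition \ref{prop:IMH}]
Put $\psi(x)=\eta|x|^\alpha-\gamma|x|^\beta$, so that $\varpi(x,y)=\min\{1,e^{\psi(x)-\psi(y)}\}$. Under \eqref{eq:IMHrange}, either $\psi(x)\to\infty$ as $|x|\to\infty$, or $\psi\equiv0$. Take $V=1+\psi-\min\psi$ in the first case and $V(x)=1+|x|$ in the second. In both cases Lemma \ref{lem:compare} gives
\[
  KV(x)\le\int V(y)\hat J(y)\,dy\qquad\text{for all }x.
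\]
The right-hand side is a finite constant and $V(x)\to\infty$, so (A.3) holds.

If \eqref{eq:IMHrange} fails, then $\psi(x)\to-\infty$. Dominated convergence gives $r(x)\to1$, and Lemma \ref{lem:obstruction} applies.
\end{proof}

\subsection{Proof for the Metropolis-adjusted Langevin algorithm}

Expanding the squares in the two Gaussian densities gives, for any $C^1$ potential $\phi$, the standard identity
\begin{equation}
\label{eq:ratio}
\begin{split}
  \log\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)}
  ={}&\phi(x)-\phi(y)-\frac12\bigl\langle x-y,\nabla\phi(x)+\nabla\phi(y)\bigr\rangle\\
  &+\frac\eps8\bigl(|\nabla\phi(x)|^2-|\nabla\phi(y)|^2\bigr).
\end{split}
\end{equation}
Write $\phi(x)=f(|x|)$, where $f(t)=\gamma t^\beta$.

\begin{lemma}
\label{lem:inward}
Let $1<\beta\le2$ and $\eps>0$. Then $\varpi(x,y)=1$ whenever $|y|\le|x|$.
\end{lemma}

\begin{proof}
Write $x=tu$ and $y=sv$, with unit vectors $u,v$ and $0\le s\le t$. Then $\nabla\phi(x)=f'(t)u$ and $\nabla\phi(y)=f'(s)v$. The function $f'(t)=\gamma\beta t^{\beta-1}$ is nonnegative and increasing, so the second line of \eqref{eq:ratio} is nonnegative. It is also concave with $f'(0)=0$, so $tf'(s)\ge sf'(t)$. Using $\langle u,v\rangle\le1$, and then that $f'$ lies above its chord on $[s,t]$, we get
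\begin{align*}
  \bigl\langle x-y,\nabla\phi(x)+\nabla\phi(y)\bigr\rangle
  &=tf'(t)-sf'(s)+\bigl(tf'(s)-sf'(t)\bigr)\langle u,v\rangle\\
  &\le(t-s)\bigl(f'(t)+f'(s)\bigr)\\
  &\le2\int_s^tf'(z)\,dz=2\bigl(\phi(x)-\phi(y)\bigr).
\end{align*}
Hence the first line of \eqref{eq:ratio} is nonnegative too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MALA}]
Assume \eqref{eq:MALArange} and let $V(x)=e^{|x|}$. By Lemmas \ref{lem:compare} and \ref{lem:inward}, and the triangle inequality in \eqref{eq:MALA},
\begin{equation}
\label{eq:MALAbound}
  \frac{KV(x)}{V(x)}\le\EE_x\bigl[e^{|Y_1|-|x|}\bigr]\le\EE\bigl[e^{\sqrt\eps|Z|}\bigr]\,e^{|m(x)|-|x|}.
\end{equation}
The exponent $|m(x)|-|x|$ is continuous. If $1<\beta<2$, it equals $-\frac12\eps\gamma\beta|x|^{\beta-1}$ for large $|x|$. If $\beta=2$, it equals $(|1-\eps\gamma|-1)|x|$, where $0<\eps\gamma<2$. In both cases it tends to $-\infty$. This proves (A.3), and with it Theorem \ref{thm:MALA}.

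Conversely, suppose that \eqref{eq:MALArange} fails, and put $c=\eps\gamma\beta/2$. With $t=|x|$ we have $|m(x)|=|t-ct^{\beta-1}|$. For large $t$, either $ct^{\beta-1}\le c$ (when $\beta\le1$) or $ct^{\beta-1}\ge2t$ (in the other cases). Either way $|m(x)|\ge|x|-c$. Projecting $Y_1$ onto the direction of $m(x)$ gives $\PP_x(|Y_1|\ge|x|)\ge\PP(\sqrt\eps Z_1\ge c)>0$, where $Z_1$ is a standard Gaussian variable. Now apply Lemma \ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
Assumptions (A.1) and (A.2) hold. Write $\pi\propto e^{-\phi}$, with $\phi(x)=\gamma|x|^\beta$ for $|x|>\rho$. Lemma \ref{lem:inward} still applies to pairs with $\rho<|y|\le|x|$. For $|y|\le\rho$, both $\phi(y)$ and $\nabla\phi(y)$ are bounded, so uniformly in such $y$ the expression \eqref{eq:ratio} equals
\[
  \gamma\Bigl(1-\frac\beta2\Bigr)|x|^\beta+\frac\eps8\gamma^2\beta^2|x|^{2\beta-2}+O(|x|).
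\]
This tends to $+\infty$, by the first term if $\beta<2$ and by the second if $\beta=2$. Thus for large $|x|$ every inward move is accepted, and \eqref{eq:MALAbound} holds. On bounded sets, $KV\le V+JV$ is bounded. So (A.3) holds and Theorem \ref{thm:general} applies.
\end{proof}

\subsection{Proof for the Random Walk Metropolis algorithm}

\begin{proof}[Proof of Proposition \ref{prop:RWM}]
By symmetry, $\langle Y_1-x,x\rangle\ge0$ with probability at least $1/2$. On this event $|Y_1|\ge|x|$, so Lemma \ref{lem:obstruction} applies.
\end{proof}

\appendix
\section*{Appendix: Proof of Theorem \ref{thm:general}}

We follow the classical scheme of Donsker and Varadhan \cite{DV76}, with exponential martingales for the upper bound and a change of measure for the lower bound. Rejections require an approximation, made in Step 3. The idea there, to separate the singular part of a measure and smooth it, comes from \cite{MN24}. Mixing with $\pi$ to obtain ergodicity is a standard device; see \cite[Chapter 8]{DE97}.

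Besides Birkhoff's ergodic theorem, we use the following textbook facts.
\begin{itemize}
\item Relative entropy is jointly convex. It satisfies $R(\theta\,\|\,\rho)=\sup_{h\in C_b}\{\theta(h)-\log\rho(e^h)\}$ and the chain rule $R(\mu\otimes q\,\|\,\mu\otimes K)=\int R(q(x,\cdot)\,\|\,K(x,\cdot))\,\mu(dx)$ \cite[Lemma 1.4.3 and Appendix C]{DE97}.
\item Suppose that an exponentially tight sequence satisfies the lower bound for open sets and the upper bound for compact sets, with a lower semicontinuous rate. Then it satisfies the LDP, and the rate has compact sub-level sets \cite[Lemma 1.2.18]{DZ98}. Such an LDP passes to a continuous image, the new rate being the infimum over preimages \cite[Theorem 4.2.1]{DZ98}.
\item A stationary Markov chain with $(X_0,X_1)\sim\theta$ is ergodic if $\theta(A\times A^c)>0$ whenever $0<[\theta]_1(A)<1$.
\end{itemize}

Write $\PP=\PP_{x_0}$, and define
\[
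  \Theta^n=\frac1n\sum_{i=0}^{n-1}\delta_{(X_i,X_{i+1})},\qquad
  H(\theta)=\begin{cases}R(\theta\,\|\,[\theta]_1\otimes K),&[\theta]_1=[\theta]_2,\\+\infty,&\text{otherwise.}\end{cases}
\]
The function $H$ is convex and $H(\pi\otimes K)=0$. Since $L^n=[\Theta^n]_1$, it suffices to prove the LDP for $\{\Theta^n\}$ with rate $H$.

By (A.1) and (A.2), $\varpi$ is continuous and $a>0$. By Scheff\'e's lemma, $x\mapsto J(\cdot|x)$ is continuous in $L^1(\lambda)$. Hence $r$ is continuous, and for $h\in C_b(S^2)$ so is
\[
  x\mapsto\int h(x,y)K(x,dy)=\int h(x,y)\varpi(x,y)J(y|x)\,dy+r(x)h(x,x).
\]

\paragraph{Step 1: exponential tightness.}
Let $F=\log(V/KV)$. The process $V(X_n)e^{nL^n(F)}$ is a martingale with mean $V(x_0)$, and $V\ge1$. Hence
\[
  \PP\bigl([\Theta^n]_1(F)>M\bigr)\le V(x_0)e^{-nM}.
\]
Conditioning on $X_1$ gives the same bound for $[\Theta^n]_2$, with $KV(x_0)$ in place of $V(x_0)$. By (A.3), $F$ is bounded below and tends to $+\infty$ at infinity. The set of $\theta$ with $[\theta]_1(F)\le M$ and $[\theta]_2(F)\le M$ is therefore tight, and so relatively compact.

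\paragraph{Step 2: upper bound for compact sets.}
For $h\in C_b(S^2)$ and $g\in C_b(S)$, put $k(x)=\int e^{h(x,y)}K(x,dy)$ and
\[
  \Phi_{h,g}(\theta)=\theta(h)-\log\bigl([\theta]_1(k)\bigr)+[\theta]_1(g)-[\theta]_2(g).
\]
Each $\Phi_{h,g}$ is continuous, and $H=\sup_{h,g}\Phi_{h,g}$ by the variational formula. In particular, $H$ is lower semicontinuous. Jensen's inequality gives $\log L^n(k)\ge L^n(\log k)$, so
\[
  \EE\bigl[e^{n\Phi_{h,g}(\Theta^n)}\bigr]
  \le e^{2\|g\|_\infty}\,\EE\Biggl[\prod_{i=0}^{n-1}\frac{e^{h(X_i,X_{i+1})}}{k(X_i)}\Biggr]=e^{2\|g\|_\infty}.
\]
Thus $\PP(\Phi_{h,g}(\Theta^n)>c)\le e^{2\|g\|_\infty-nc}$. If $C$ is compact and $c<\inf_CH$, then finitely many of the open sets $\{\Phi_{h,g}>c\}$ cover $C$. It follows that $\limsup_n\frac1n\log\PP(\Theta^n\in C)\le-c$.

\paragraph{Step 3: approximation.}
Let $H(\theta)<\infty$. We construct $\theta_\delta$, $0<\delta<1$, converging to $\theta$ as $\delta\downarrow0$, such that
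\begin{equation}
\label{eq:approx}
  H(\theta_\delta)\le H(\theta)+\delta,\qquad[\theta_\delta]_1\ll\lambda,\qquad\theta_\delta\ge\delta\,\pi\otimes K.
  \tag{$*$}
\end{equation}
Write $\theta=\mu\otimes q$, and let $N$ be a Borel $\lambda$-null set outside which $\mu$ is absolutely continuous. We have $K(x,N\setminus\{x\})=0$ for all $x$, and $\theta\ll\mu\otimes K$. Therefore
\[
  \mu(N)=\theta(S\times N)=\int_Nq(x,\{x\})\,\mu(dx),
\]
so $q(x,\cdot)=\delta_x$ for $\mu$-almost every $x\in N$.

Let $D\nu$ denote the image of $\nu\in\cP(S)$ under $x\mapsto(x,x)$. By the chain rule, $H(D\nu)=\nu(-\log r)$. Put $p=\mu(N)$, $\nu=\mu(\cdot\,|N)$ and $\theta'=\mu(\cdot\,|N^c)\otimes q$, omitting below any term of weight zero. Then $\theta=(1-p)\theta'+pD\nu$. In particular $\theta'$ has equal marginals, and the chain rule gives
\[
  H(\theta)=(1-p)H(\theta')+pH(D\nu).
\]
Hence $r>0$ $\nu$-almost everywhere. Draw $x$ from $\nu$, and then draw a point uniformly from the nonempty open set
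\[
  \{z:\ |z-x|<\delta,\ r(z)>e^{-\delta}r(x)\}.
\]
The law $\nu_\delta$ of this point is absolutely continuous, converges to $\nu$, and satisfies $H(D\nu_\delta)\le H(D\nu)+\delta$. By convexity of $H$, the measures
\[
  \theta_\delta=(1-\delta)\bigl((1-p)\theta'+pD\nu_\delta\bigr)+\delta\,\pi\otimes K
\]
satisfy \eqref{eq:approx}, and they converge to $\theta$.

\paragraph{Step 4: lower bound for open sets.}
Let $G$ be open, and let $\theta\in G$ have $H(\theta)<\infty$. We must show that $\liminf_n\frac1n\log\PP(\Theta^n\in G)\ge-H(\theta)$. By Step 3, we may assume that $\mu=[\theta]_1\ll\lambda$ and that $\theta\ge\delta\,\pi\otimes K$ for some $\delta>0$. Then $\mu$ is equivalent to $\lambda$. Choose a version $w$ of $d\theta/d(\mu\otimes K)$ for which $q(x,dy)=w(x,y)K(x,dy)$ is a probability measure for every $x$. Since $a>0$, we have $\theta(A\times A^c)>0$ whenever $0<\mu(A)<1$. The chain with kernel $q$ and initial law $\mu$ is therefore stationary and ergodic.

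Let $\QQ$ be the law of the process that starts at $x_0$, draws $X_1$ from the density $a(x_0,\cdot)/(1-r(x_0))$, and then moves according to $q$. Put $W_n=\sum_{i=1}^{n-1}\log w(X_i,X_{i+1})$. Under $\QQ$ the law of $X_1$ is absolutely continuous with respect to $\mu$, and $\log w\in L^1(\theta)$ has integral $H(\theta)$. Birkhoff's theorem thus gives $\Theta^n\to\theta$ and $W_n/n\to H(\theta)$, $\QQ$-almost surely. On $\sigma(X_0,\dots,X_n)$ we have $d\QQ/d\PP\le e^{W_n}/(1-r(x_0))$. Hence, for every $c>H(\theta)$,
\[
  \PP(\Theta^n\in G)\ge(1-r(x_0))\,e^{-nc}\,\QQ(\Theta^n\in G,\ W_n\le nc).
\]
The last probability tends to one, which proves the lower bound. Together with Steps 1 and 2, this gives the LDP for $\{\Theta^n\}$, and hence Theorem \ref{thm:general}.\qed

\end{document}
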